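\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\wV}{\widetilde V}
\newcommand{\M}{\mathsf{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\NSW}{\mathrm{NSW}}

\title{Optimal Online Nash Social Welfare with Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem, introduced by Banerjee, Gkatzelis, Gorokh and Jin, of dividing $T$ goods online among $N$ agents to maximize the Nash social welfare, given a prediction of each agent's total value. Let $K=\min\{N,T\}$, and let $\bar\eta$ be the average absolute error in the logarithms of the predictions. Our main result is an algorithm with competitive ratio $O(\min\{K,\ \log K+\bar\eta\})$ that knows neither $T$ nor anything about the errors. This is optimal for all $N$, $T$ and $\bar\eta$. The average can be replaced by any power mean with a positive exponent, but not by the geometric mean.

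When $T$ and bounds on the errors are known, we determine the optimal ratio up to a constant factor for all bounds, and up to a factor $1+o(1)$ when $\bar\eta=o(K)$ is guaranteed. In particular, with perfect predictions the optimal ratio is $\frac1e\ln K+O(\log\log K)$.
\end{abstract}

\section{Introduction}

A resource that is renewed every day, such as time on a shared instrument, has to be divided before tomorrow's demands are known. Banerjee, Gkatzelis, Gorokh and Jin~\cite{BGGJ} model this with $N$ agents and $T$ rounds. In round $t$ a divisible item arrives, each agent $i$ reveals her value $v_{i,t}$ for it, and the item is split irrevocably. The objective is the Nash social welfare (NSW), the geometric mean of the final utilities.

Without advance information, the best competitive ratio is linear in $K=\min\{N,T\}$. Banerjee et al.\ therefore supply a prediction $\wV_i$ of each agent's \emph{monopolist utility} $V_i=\sum_t v_{i,t}$. If $V_i/d_i\le \wV_i\le c_iV_i$ with $c_i,d_i\ge1$, their Set-Aside Greedy algorithm has ratio
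\begin{equation}\label{eq:old}
O\bigg(\Big(\prod_i c_i\Big)^{1/N}\min\Big\{\log N+\frac1N\sum_i\log d_i,\ \ \log T+\log\max_i d_i\Big\}\bigg).
\end{equation}
This is linear in the overestimates. Huang, Li, Shu and Wei~\cite{HLSW23} later obtained $\log^{1+o(1)}(\lambda N)$ for $\lambda=\max_i c_i\cdot\max_i d_i$. Their bound is governed by the worst predictions, and it pays extra doubly logarithmic factors for not knowing $\lambda$. Even for perfect predictions, the best lower bound we are aware of misses the $O(\log N)$ upper bound by a doubly logarithmic factor~\cite{HLSW25}. This paper closes these gaps.

\subsection{Our Results}

Let $\eta_i=\ln(V_i/\wV_i)$ be the logarithmic error for agent $i$. For a nonnegative vector $y$, write $\M_p(y)=(\frac1N\sum_i y_i^p)^{1/p}$ when $p>0$, and $\M_0(y)=\prod_i y_i^{1/N}$. Our main result concerns an algorithm, Pooled Greedy, whose only advance information is the predictions.

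\begin{theorem}\label{thm:main}
For every $p\in(0,1]$ there is a constant $C_p$ such that, on every instance and for every $\beta\in\mathbb R$, Pooled Greedy has ratio at most
\[
C_p\,\M_p(\Lambda),\qquad\text{where }\ \Lambda_i=\min\{K,\ \ln K+|\eta_i-\beta|\}.
\]
In particular, taking $p=1$ and $\beta=0$, its competitive ratio is
\[
O\Big(\min\Big\{K,\ \log K+\frac1N\sum_i\log(c_id_i)\Big\}\Big).
\]
\end{theorem}

The multiplicative factor $(\prod_i c_i)^{1/N}$ in \eqref{eq:old} thus becomes the additive term $\frac1N\sum_i\log c_i$. For any fixed $p>0$, the ratio remains $O(\log K)$ if a $K^{-p}$ fraction of the predictions is arbitrary and the rest are correct up to a factor $K^{O(1)}$ in either direction. The free parameter $\beta$ means that a bias common to all predictions costs nothing. For example, if the $V_i$ are within an unknown factor $\lambda$ of one another, setting every $\wV_i=1$ gives ratio $O(\log(\lambda K))$. This removes the doubly logarithmic factors from the main result of \cite{HLSW23} on such instances.

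Our second result determines what is achievable when the error bounds are known.

\begin{theorem}\label{thm:known}
Let $\gamma^*$ be the optimal competitive ratio for algorithms that know $T$ and all $c_i,d_i$, and let $L_i=\ln(Kc_id_i)$.
\begin{enumerate}
\item[(a)] For all parameters, $\gamma^*=\Theta\big(\prod_i\min\{K,L_i\}^{1/N}\big)$, with absolute constants.
\item[(b)] If $K\to\infty$ and $\frac1N\sum_iL_i=o(K)$, then $\gamma^*=\big(\frac1e+o(1)\big)\prod_iL_i^{1/N}$.
\item[(c)] With perfect predictions, $\gamma^*=\frac1e\ln K+O(\log\log K)$ as $K\to\infty$.
\end{enumerate}
\end{theorem}

Part (a) shows that Theorem~\ref{thm:main} is tight. For every $\eta\ge0$, any algorithm has ratio $\Omega(\min\{K,\log K+\eta\})$ on instances with all $|\eta_i|\le\eta$, even if it is told $\eta$ and the direction of the errors.

Comparing the two theorems, one would like a single algorithm that attains the geometric mean in (a) without knowing the errors. This is impossible, so the condition $p>0$ in Theorem~\ref{thm:main} is necessary.

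\begin{theorem}\label{thm:zero}
For all sufficiently large $K$, every algorithm that knows only $T$ and the predictions has an instance on which its ratio is $\Omega(\log K)\cdot\M_0(\Lambda)$, where $\Lambda_i=\min\{K,\ln K+|\eta_i|\}$.
\end{theorem}

\medskip\noindent\textbf{Technical Highlights.}
Guessing the size of the errors with fixed probabilities, as in \cite{HLSW23}, incurs a loss because those probabilities must be summable. Pooled Greedy lets the agents decide how much of each item each guess receives. Agents whose errors currently appear to have the same order of magnitude combine their equal shares, and then divide the combined share greedily. Once an agent has seen a nonnegligible part of her total value, her apparent error is nearly correct, and she supports the right pool from then on.

For the sharp constant, we run greedy on the potential $-\ln S(u)$, where $S$ is the tail function of a prior on the agent's final utility. The resulting guarantee is expressed through the prior's density, and a nearly log-uniform prior gives $\frac1e\ln K$. The lower bound makes the final utilities log-uniform as well.

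\medskip\noindent\textbf{Paper Structure.}
Section~\ref{sec:setting} fixes notation and Section~\ref{sec:warm} records two basic tools. Section~\ref{sec:pool} proves Theorem~\ref{thm:main}, and Section~\ref{sec:hazard} proves the upper bounds in Theorem~\ref{thm:known}. All lower bounds are in Section~\ref{sec:lower}.

\subsection{Related Work}

Both of our algorithms use two ideas from \cite{BGGJ}: setting aside part of each item for equal division, and bounding the optimum through the prices of a greedy step. From \cite{HLSW23} we take the ideas of discarding an early part of the optimal allocation and of using other agents' observed totals to set the scale. That paper also gives an $O(\log(\lambda N))$ bound when $\lambda$ is known, and a $\log^{1-o(1)}(\lambda N)$ lower bound.

Barman, Khan and Maiti~\cite{BKM} and Huang, Lee, Shu and Wang~\cite{HLSW25} study generalized-mean welfare with unit monopolist utilities. For NSW, the analysis in \cite{HLSW25} gives ratio $2\ln(N+1)$. Logarithmic lower bounds were known for a stronger benchmark, the arithmetic mean of the utility ratios~\cite{ABJ}, and for public goods~\cite{BGHJMS}.

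Choosing the potential of a greedy algorithm to match a worst-case instance goes back to Devanur and Jain's work on concave returns~\cite{DJ}; see also Patton~\cite{Patton}. Their guarantees are multiplicative in a concave objective, whereas NSW needs an additive guarantee on a sum of logarithms.

Our hard instance belongs to the triangular family of \cite{KVV}, used for this problem in \cite{BGGJ,HLSW25}. Its last item, which tops up the monopolist utilities, comes from \cite{BGGJ}. The factor $1/e$ arises from $(n!)^{1/n}\sim n/e$. This quantity also appears in the no-prediction lower bound of \cite{BGGJ}, and in the minimax analysis of water-filling by Banerjee, Deo-Campo Vuong and Kleinberg~\cite{BDK}.

\section{Setting}\label{sec:setting}

Throughout, $N,T\ge2$, $v_{i,t}\ge0$ and $V_i,\wV_i>0$. We write $V_i(t)=\sum_{t'\le t}v_{i,t'}$. An allocation $x$ satisfies $x_{i,t}\ge0$ and $\sum_ix_{i,t}\le1$. It gives agent $i$ utility $u_i=\sum_tv_{i,t}x_{i,t}$, and $\NSW(x)=\M_0(u)$. An online algorithm chooses the shares of item $t$ after seeing the values of items $1,\dots,t$.

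Let $x^*$ maximize NSW, and let $u_i^*>0$ be its utilities. The \emph{ratio} of an algorithm on an instance is $\gamma=\NSW(x^*)/\NSW(x)$, and its \emph{competitive ratio} is the supremum over the admissible instances and predictions. Since NSW is concave, replacing a randomized algorithm by its expected allocation does not hurt it. We therefore consider only deterministic algorithms.

\section{Warm-Up: Equal Shares and Greedy Steps}\label{sec:warm}

The first lemma explains why $N$ and $T$ enter only through $K$.

\begin{lemma}\label{lem:spread}
For an allocation $x$, let $m_i(\tau)=\max_{t\le\tau}x_{i,t}$. Agent $i$'s utility through round $\tau$ is at most $m_i(\tau)V_i(\tau)$, and $\sum_im_i(\tau)\le\min\{N,\tau\}$. Moreover, if $u_i\ge V_i/(2N)$ for all $i$, then $\sum_iu_i^*/u_i\le2NK$.
\end{lemma}
\begin{proof}
The first claim is immediate. The second follows from $m_i(\tau)\le1$ and $m_i(\tau)\le\sum_{t\le\tau}x_{i,t}$. Applying both to $x^*$ gives $\sum_iu_i^*/V_i\le K$, which implies the third.
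\end{proof}

The second lemma is the price inequality of \cite{BGGJ}, stated for general potentials.

\begin{lemma}\label{lem:greedy}
Let $A$ be a nonempty set of agents with values $v_i\ge0$, and let $\phi_i$ be increasing, concave and differentiable on $[z_i,\infty)$. Suppose $\xi\ge0$ maximizes
\[
P=\sum_{i\in A}\big[\phi_i(z_i+v_i\xi_i)-\phi_i(z_i)\big]\qquad\text{subject to }\sum_{i\in A}\xi_i=\sigma .
\]
Then $\sigma v_i\phi_i'(z)\le P$ for all $i\in A$ and all $z\ge z_i+v_i\xi_i$.
\end{lemma}
\begin{proof}
Let $\pi_i=v_i\phi_i'(z_i+v_i\xi_i)$ and $\pi=\max_i\pi_i$. Optimality forces $\pi_i=\pi$ whenever $\xi_i>0$. By concavity, $P\ge\sum_i\xi_i\pi_i=\sigma\pi$ and $v_i\phi_i'(z)\le\pi_i\le\pi$.
\end{proof}

\section{Pooled Greedy Algorithm for Unknown Errors}\label{sec:pool}

The algorithm simulates $N$ copies of a basic rule, each on the whole supply, and outputs their average. Copy $j$ measures errors relative to agent $j$. It divides half of each item equally. Each agent then takes her share of the other half to three pools, chosen according to how far her apparent error is from that of $j$.

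Formally, define the \emph{apparent error} $s_i(t)$, for agents with $V_i(t)>0$, and the \emph{tolerance} $\ell_t$ by
\[
s_i(t)=\ln\big(V_i(t)/\wV_i\big),\qquad \ell_t=2\ln\big(2\min\{N,t\}\big).
\]
Note that $s_i(T)=\eta_i$ and $1<\ell_t\le4\ln K$. Pools are indexed by $R\in\{1,2,4,\dots\}$, and all sums over $R$ range over this set.

\begin{algorithm}[ht]
\caption{Pooled Greedy}
\KwIn{the predictions $\wV_i$.}
\For{each round $t$}{
 \For{each copy $j=1,\dots,N$}{
  Give every agent a $1/(2N)$ share of the item\;
  If $V_j(t)>0$, every agent $i$ with $V_i(t)>0$ joins the three pools $R\in[\delta_i,8\delta_i)$, where $\delta_i=\max\{\ell_t,\,|s_i(t)-s_j(t)|\}$\;
  For each nonempty pool $A$ in turn, divide a $|A|/(6N)$ share of the item among its members, maximizing the product of their total utilities so far in copy $j$\;
 }
 Output the average of the $N$ allocations of the item\;
}
\end{algorithm}

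Pools are formed afresh in each round. Each copy allocates at most $\frac12+\frac{3N}{6N}=1$ of the item. Let $u_i^j$ be agent $i$'s final utility in copy $j$. Then $u_i^j\ge V_i/(2N)$, and her actual utility is $u_i=\frac1N\sum_ju_i^j$.

The analysis uses the time at which an apparent error becomes accurate. The algorithm does not need to recognize this time.

\begin{definition}
Agent $i$ is \emph{settled} in round $t$ if $V_i(t)\ge e^{-\ell_t}V_i$, that is, if $\eta_i-\ell_t\le s_i(t)\le\eta_i$. Let $t_i\le T$ be the first such round.
\end{definition}

A settled agent stays settled. The times $t_i$ depend only on the instance, and we number the agents so that $t_1\le\dots\le t_N$. Little of the optimum arrives before these times.

\begin{lemma}\label{lem:early}
Let $E_i=\sum_{t<t_i}v_{i,t}x^*_{i,t}$. Then $\sum_iE_i/V_i\le1$.
\end{lemma}
\begin{proof}
If $t<t_i$ and $t\le N$, then $v_{i,t}\le V_i/(4t^2)$. The items with $N<t<t_i$ are together worth at most $V_i/(4N^2)$ to agent $i$. Hence the sum is at most $\frac14\sum_tt^{-2}+\frac1{4N}<1$.
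\end{proof}

\subsection{A Price Bound for Each Pool}

Fix a copy $j$. Let $P_{R,t}$ be the increase in the sum of the members' log-utilities produced by pool $R$ in round $t$, with $P_{R,t}=0$ if the pool is empty. If $i$ belongs to this pool and the pool has at least $n$ members, Lemma~\ref{lem:greedy} with $\phi_i=\ln$ gives
\begin{equation}\label{eq:price}
\frac{n}{6N}\cdot\frac{v_{i,t}}{u_i^j}\le P_{R,t}.
\end{equation}

\begin{lemma}\label{lem:total}
For every $R$, we have $\sum_{t\ge t_j}P_{R,t}\le4RN$.
\end{lemma}
\begin{proof}
Consider only the rounds $t\ge t_j$ in which pool $R$ is nonempty, and let $\tau$ be the last one. In each of them $\ell_t\le R$, so $s_j(t)\in[\eta_j-R,\eta_j]$. Every member $i$ therefore has $s_i(t)\in[\eta_j-2R,\eta_j+R]$.

Let $t'$ and $t''$ be the first and last of these rounds in which $i$ is a member. Her utility is at least $V_i(t')/(2N)$ when she enters the pool in round $t'$. It is at most $m_i(\tau)V_i(t'')$ when she leaves in round $t''$, where $m_i$ refers to the allocation of copy $j$. Her utility never decreases, so her total contribution to the sum is at most
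\[
s_i(t'')-s_i(t')+\ln(2Nm_i(\tau))\le3R+\ln(2Nm_i(\tau)).
\]
As $m_i(\tau)\ge1/(2N)$, the last bound also holds for agents who are never members. By Jensen's inequality and Lemma~\ref{lem:spread}, $\sum_i\ln(2Nm_i(\tau))\le N\ell_\tau/2\le NR/2$.
\end{proof}

\subsection{Bounding the Competitive Ratio of Pooled Greedy}

Fix $p\in(0,1]$ and put $a=p/4$. We show that copy $j$ serves the agents who settle no earlier than $j$. Working with the small power $a$ lets us add up the contributions of all pools. Define
\[
D_j=\Big(\frac1N\sum_i\min\{K,|\eta_i-\eta_j|\}^p\Big)^{1/p}.
\]

\begin{lemma}\label{lem:moment}
There is an absolute constant $C$ such that, for every $j$,
\[
\sum_{i\ge j}\Big(\frac{u_i^*}{u_i^j}\Big)^a\le\frac{C}{p}\,N\big((\ln K)^a+D_j^a\big).
\]
\end{lemma}
\begin{proof}
Write $\Delta_i=|\eta_i-\eta_j|$. Split the agents $i\ge j$ into the set $F$ with $\Delta_i>K$ and the set $H$ with $\Delta_i\le K$.

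\emph{Distant agents.} Markov's inequality gives $|F|/N\le(D_j/K)^p$. By concavity and Lemma~\ref{lem:spread},
\[
\sum_{i\in F}(u_i^*/u_i^j)^a\le|F|^{1-a}(2NK)^a\le2NK^a(|F|/N)^{1/4}\le2ND_j^a .
\]

\emph{Cohorts.} Let $\rho(y)$ be the least element of $\{1,2,4,\dots\}$ that is at least $2y$. Suppose $i\in H$ and $t\ge t_i$, and put $\mu=\max\{\ell_t,\Delta_i\}$. Both $i$ and $j$ are settled, so $|s_i(t)-s_j(t)|$ differs from $\Delta_i$ by at most $\ell_t$. It follows that $\mu/2\le\delta_i\le2\mu$. Hence $\rho(\mu)\in[2\mu,4\mu)\subseteq[\delta_i,8\delta_i)$, and $i$ belongs to the pool
\[
\rho(\mu)=\max\{\rho(\ell_t),\rho(\Delta_i)\}.
\]
Accordingly, we define two kinds of \emph{cohorts} $(R,S)$:
\begin{itemize}
\item for $R\le\rho(\ell_T)$, the set $S=\{i\in H:\rho(\Delta_i)\le R\}$, \emph{active} in round $t$ if $R=\rho(\ell_t)$;
\item for $R\ge2$, the set $S=\{i\in H:\rho(\Delta_i)=R\}$, \emph{active} in round $t$ if $R>\rho(\ell_t)$.
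\end{itemize}
In every round the active cohorts partition $H$, and every settled member of an active cohort $(R,S)$ belongs to pool $R$.

\emph{One cohort.} Fix a cohort $(R,S)$. For $i\in S$, let $W_i(R,S)$ be the sum of $v_{i,t}x^*_{i,t}$ over the rounds $t\ge t_i$ in which the cohort is active. Let $n_i=|\{i'\in S:i'\le i\}|$. In those rounds all $n_i$ of these agents are settled, so \eqref{eq:price} holds with $n=n_i$. Multiply it by $x^*_{i,t}$, sum over $i$ and $t$, and apply Lemma~\ref{lem:total}:
\[
\sum_{i\in S}n_i\frac{W_i(R,S)}{u_i^j}\le24RN^2 .
\]
The numbers $n_i$ are $1,\dots,|S|$. Since $b=a/(1-a)\le1/3$, we have $\sum_{n\le|S|}n^{-b}\le\frac32|S|^{1-b}$. H\"older's inequality now yields
\begin{equation}\label{eq:cohort}
\sum_{i\in S}\Big(\frac{W_i(R,S)}{u_i^j}\Big)^a
\le(24RN^2)^a\Big(\frac32|S|^{1-b}\Big)^{1-a}
\le4NR^a\Big(\frac{|S|}N\Big)^{1-2a}
\le4NR^a\Big(\frac{|S|}N\Big)^{1/2}.
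\end{equation}

\emph{Summing over cohorts.} For $i\in H$, the utility $u_i^*$ equals $E_i$ plus the sum of $W_i(R,S)$ over the cohorts containing $i$. The map $y\mapsto y^a$ is subadditive, so we may bound these parts separately.

Lemma~\ref{lem:early} gives $\sum_iE_i/u_i^j\le2N$, and hence $\sum_i(E_i/u_i^j)^a\le2N$. By \eqref{eq:cohort}, the cohorts of the first kind contribute at most
\[
4N\sum_{R\le\rho(\ell_T)}R^a=O\big(N(\ln K)^a/p\big).
\]
In a cohort of the second kind every member has $\Delta_i>R/4$, so $|S|/N\le\min\{1,(4D_j/R)^p\}$. These cohorts are empty if $D_j=0$. Otherwise they contribute at most
\[
4N\sum_RR^a\min\{1,(4D_j/R)^{2a}\}
=4N(4D_j)^a\sum_R\min\Big\{\frac R{4D_j},\frac{4D_j}R\Big\}^a
=O(ND_j^a/p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $u_i\ge\frac iN\cdot\frac1i\sum_{j\le i}u_i^j$. Convexity of $y\mapsto y^{-a}$ gives
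\[
\Big(\frac{u_i^*}{u_i}\Big)^a\le\Big(\frac Ni\Big)^2\,\frac1N\sum_{j\le i}\Big(\frac{u_i^*}{u_i^j}\Big)^a .
\]
Take the geometric mean over $i$. Using $\prod_i(N/i)^{1/N}\le e$, the AM--GM inequality and Lemma~\ref{lem:moment}, we obtain
\[
\gamma^a\le\frac{e^2}{N^2}\sum_j\sum_{i\ge j}\Big(\frac{u_i^*}{u_i^j}\Big)^a
\le\frac{Ce^2}p\Big((\ln K)^a+\frac1N\sum_jD_j^a\Big).
\]
By the triangle inequality, $\min\{K,|\eta_i-\eta_j|\}^p\le\Lambda_i^p+\Lambda_j^p$. Therefore
\[
\frac1N\sum_jD_j^a\le\Big(\frac1N\sum_jD_j^p\Big)^{1/4}\le2^{1/4}\,\M_p(\Lambda)^a.
\]
Since also $\ln K\le\M_p(\Lambda)$, the theorem holds with $C_p=(3Ce^2/p)^{4/p}$. Its last assertion follows from $|\eta_i|\le\ln(c_id_i)$.
\end{proof}

\section{Hazard Greedy Algorithm for Known Error Bounds}\label{sec:hazard}

Our second algorithm has two parameters: a set-aside fraction $\epsilon\in(0,1)$ and a set $A$ of agents who take part in the greedy step. For $i\in A$, define
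\[
b_i=\frac{\epsilon\wV_i}{c_iN},\qquad Q_i=\frac{Kc_id_i}{\epsilon^2},\qquad
f_i(w)=\frac{e^{-w/Q_i}}{Z_i\,w}\quad(w\ge1),
\]
where $Z_i$ makes $f_i$ a probability density. The set-aside guarantees agent $i$ utility at least $b_i$, and $f_i$ serves as a prior on her final utility in units of $b_i$. Splitting the integral at $Q_i$ shows that
\[
Z_i\le\ln Q_i+1=L_i+1+2\ln(1/\epsilon).
\]
Let $S_i(w)=\int_w^\infty f_i$ and $\phi_i=-\ln S_i$. Then $\phi_i(1)=0$, and $\phi_i'=f_i/S_i$ is the hazard rate of the prior. The function $\phi_i$ is concave, because
\[
\frac1{\phi_i'(w)}=\int_0^\infty\frac{w}{w+y}\,e^{-y/Q_i}\,dy
\]
increases with $w$.

\begin{algorithm}[ht]
\caption{Hazard Greedy}
Set $w_i=1$ for all $i\in A$\;
\For{each round $t$}{
 If $A\ne\emptyset$, choose shares $\xi_{i,t}\ge0$ for $i\in A$, summing to $1-\epsilon$, that maximize $\sum_{i\in A}\phi_i(w_i+v_{i,t}\xi_{i,t}/b_i)$\;
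 Give every agent $\epsilon/N$ of the item, and every $i\in A$ a further $\xi_{i,t}$\;
 Add $v_{i,t}\xi_{i,t}/b_i$ to $w_i$ for all $i\in A$\;
}
\end{algorithm}

\begin{lemma}\label{lem:hazard}
If $V_i/d_i\le\wV_i\le c_iV_i$ for all $i$, then Hazard Greedy satisfies
\[
\sum_{i\in A}\ln\frac{u_i^*}{u_i}\le\epsilon N+\sum_{i\in A}\ln\frac{Z_i}{e(1-\epsilon)} .
\]
\end{lemma}
\begin{proof}
Let $w_i$ denote the final value, so that $u_i\ge b_iw_i$. Let $P_t$ be the increase of $\sum_{i\in A}\phi_i$ in round $t$. Lemma~\ref{lem:greedy} gives $(1-\epsilon)\phi_i'(w_i)v_{i,t}/b_i\le P_t$. Multiplying by $x_{i,t}^*$ and summing, we find that the numbers $y_i=(1-\epsilon)\phi_i'(w_i)u_i^*/b_i$ satisfy
\[
\sum_{i\in A}y_i\le\sum_tP_t=\sum_{i\in A}\phi_i(w_i).
\]
Now use $\ln y_i\le y_i-1$ and the identity $\phi_i-\ln\phi_i'=-\ln f_i$:
\[
\sum_{i\in A}\ln\frac{(1-\epsilon)u_i^*}{b_iw_i}
\le\sum_{i\in A}\big(-1-\ln(w_if_i(w_i))\big)
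=\sum_{i\in A}\Big(\ln\frac{Z_i}e+\frac{w_i}{Q_i}\Big).
\]
It remains to bound the last terms. Let $m_i=\max_t\xi_{i,t}$. Lemma~\ref{lem:spread}, applied to $\xi/(1-\epsilon)$, gives $\sum_{i\in A} m_i\le(1-\epsilon)K$. Also $w_i\le1+m_iV_i/b_i\le1+m_ic_id_iN/\epsilon$. Hence
\[
\sum_{i\in A}\frac{w_i}{Q_i}\le\epsilon^2N+\frac{\epsilon N}K\sum_{i\in A}m_i\le\epsilon N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:known}]
For (a), take $\epsilon=1/2$ and $A=\{i:L_i\le K\}$. Agents in $A$ have $Z_i\le5L_i$. For the other agents, use $\ln(u_i^*/u_i)\le\ln K+u_i^*/(Ku_i)$, where the last terms sum to at most $2N$ by Lemma~\ref{lem:spread}. Together with Lemma~\ref{lem:hazard}, this gives $\ln\gamma\le\frac1N\sum_i\ln\min\{K,L_i\}+O(1)$.

For (b) and (c), let $A$ contain all agents and take $\epsilon=1/\ln K$. Since $L_i\ge\ln K$,
\[
\gamma\le\frac{e^\epsilon}{e(1-\epsilon)}\prod_i(L_i+1+2\ln\ln K)^{1/N}
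\le\Big(1+O\Big(\frac{\ln\ln K}{\ln K}\Big)\Big)\frac{\M_0(L)}e.\qedhere
\]
\end{proof}

\section{Lower Bounds}\label{sec:lower}

All of our lower bounds come from one random instance. A group of agents competes for a sequence of items of growing value, and after each item some of them drop out. The optimum gives each item to the agents about to drop out, whom an online algorithm cannot identify.

\subsection{The Hard Instance}

Fix $\omega\ge1$ and a partition of the agents into groups. Group $g$ has $n_g\ge1$ agents and is assigned $T_g\ge1$ consecutive rounds, where $T'=\sum_gT_g<T$. Each agent $i\in g$ has \emph{growth rates} $0<h_{i,1}\le\dots\le h_{i,T_g}$, which define the levels
\[
U_{i,s}=\frac\omega N\exp(h_{i,1}+\dots+h_{i,s}),\qquad 0\le s\le T_g .
\]
Independently for each group, split its agents uniformly at random into teams $1,\dots,T_g$ of prescribed sizes. Each size is at most $q_g=\lceil n_g/T_g\rceil$, and empty teams are allowed. Let $k(i)$ be the team of agent $i$. Let $n_{g,s}$ be the number of agents in $g$ with $k(i)\ge s$, which is not random.

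\medskip\noindent\textbf{Group rounds.} The $s$-th item of group $g$ is worth $n_{g,s}(U_{i,s}-U_{i,s-1})$ to each $i\in g$ with $k(i)\ge s$. It is worthless to everyone else.

\medskip\noindent\textbf{Top-up round.} Item $T'+1$ is worth $\max\{0,1-V_i(T')\}$ to agent $i$. Any later items are worthless.

\medskip
Writing $U_i=U_{i,k(i)}$, every outcome satisfies
\begin{equation}\label{eq:range}
1\le V_i\le\max\{1,n_gU_i\}\qquad(i\in g).
\end{equation}

\begin{lemma}\label{lem:hard}
Fix the predictions independently of the teams. For every online algorithm there is an outcome on which
\[
\gamma\ge\exp\Big(-1-\frac1\omega-\frac{2T'}N\Big)\prod_g\prod_{i\in g}\Big(\frac{T_g\,h_{i,k(i)}}{1+h_{i,k(i)}}\Big)^{1/N}.
\]
\end{lemma}
\begin{proof}
Suppose the $s$-th item of group $g$ arrives in round $t$, and condition on all values revealed through that round. This fixes the algorithm's shares of the item. An agent who values the item belongs to any given team $k\ge s$ with conditional probability at most $q_g/n_{g,s}$. Her growth rates are nondecreasing, so the conditional expectation of $v_{i,t}/U_i$ is at most
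\[
q_g\sum_{k\ge s}\frac{U_{i,s}-U_{i,s-1}}{U_{i,k}}\le q_g(1-e^{-h_{i,s}})\sum_{r\ge0}e^{-rh_{i,s}}=q_g .
\]
The item therefore contributes at most $q_g$ to $\E\sum_iu_i/U_i$. The top-up item contributes at most $N/\omega$, since its values are at most $1$ and $U_i\ge\omega/N$. As $T_gq_g\le n_g+T_g$, some outcome has $\sum_iu_i/U_i\le N+T'+N/\omega$. On that outcome, AM--GM gives
\begin{equation}\label{eq:alg}
\prod_i(u_i/U_i)^{1/N}\le\exp(T'/N+1/\omega).
\end{equation}

Offline, divide the $s$-th item of each group equally within team $s$. Agent $i\in g$ then receives utility at least
\[
\frac{n_{g,k(i)}}{q_g}\big(1-e^{-h_{i,k(i)}}\big)U_i\ \ge\ \frac{n_{g,k(i)}}{q_g}\cdot\frac{h_{i,k(i)}}{1+h_{i,k(i)}}\,U_i .
\]
List the agents of $g$ from the last team to the first. The $r$-th agent has $n_{g,k(i)}\ge r$, so
\[
\prod_{i\in g}\frac{n_{g,k(i)}}{q_g}\ge\frac{n_g!}{q_g^{\,n_g}}
\ge\Big(\frac{T_g}{e(1+T_g/n_g)}\Big)^{n_g}\ge\Big(\frac{T_g}e\Big)^{n_g}e^{-T_g}.
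\]
Multiplying over the groups and comparing with \eqref{eq:alg} proves the lemma.
\end{proof}

\subsection{Hardness with Known Error Bounds}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:known}]
Since $\gamma^*\ge1$, part (a) is trivial for bounded $K$. Assume that $K$ exceeds a sufficiently large absolute constant, and let $8\le\omega\le\ln K$. Announce the predictions $\wV_i=c_i$. An instance is then admissible exactly when $1\le V_i\le c_id_i$ for all $i$. We use constant growth rates $h_{i,s}=H_i/T_g$, chosen as follows.

\begin{itemize}
\item \emph{Agents with $L_i\le\ln^2K$.} Let $B=\lceil\ln^3K\rceil$. Split these agents into at most $\lfloor K/(\omega B)\rfloor$ groups of size at most $4\omega BN/K$. Set $T_g=B$ and $H_i=L_i-6\ln\ln K$. Here $n_g\omega/N\le4\omega^2B/K\le(\ln K)^6/K$, so $n_gU_i\le c_id_i$.
\item \emph{The remaining agents, if any.} Put them in one group, with $T_g=\lceil K/\omega\rceil$ and $H_i=L_i-2\ln K$. Here $n_g\omega/N\le K$, so again $n_gU_i\le c_id_i$.
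\end{itemize}

By \eqref{eq:range}, every outcome is admissible. The number of group rounds is $T'\le3K/\omega<T$. For every agent,
\[
H_i\ge L_i\Big(1-\frac{6\ln\ln K}{\ln K}\Big),\qquad
\frac{H_i}{T_g}\le\max\Big\{\frac1{\ln K},\frac{\omega L_i}K\Big\}.
\]
Lemma~\ref{lem:hard} therefore gives
\[
\gamma^*\ge e^{-1-7/\omega}\Big(1-O\Big(\frac{\ln\ln K}{\ln K}\Big)\Big)\prod_i\Big(\frac{L_i}{1+\omega L_i/K}\Big)^{1/N}.
\]
For (a), take $\omega=8$ and use $L_i/(1+8L_i/K)\ge\min\{K,L_i\}/9$. For (b), let $\bar L=\frac1N\sum_iL_i$ and take $\omega=\min\{\ln K,\sqrt{K/\bar L}\}$. Then $\omega\to\infty$, and
\[
\prod_i(1+\omega L_i/K)^{1/N}\le1+\omega\bar L/K=1+o(1).
\]
For (c), all $L_i$ equal $\ln K$, and we take $\omega=\ln K$.
\end{proof}

\subsection{Hardness of Attaining the Geometric Mean}

For Theorem~\ref{thm:zero} we let the growth rates increase, which spreads the errors over many orders of magnitude.

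\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Let all predictions equal $1$. Take $\omega=1$ and a single group with $T'=K-1$ rounds. Put $\theta=K^{1/(4T')}$ and $G_s=K^{1/4}\theta^s$, so that $K^{1/4}\le G_s\le K^{1/2}$ for $0\le s\le T'$. Give every agent the increasing growth rates
\[
h_{i,s}=G_s-G_{s-1}=G_s(1-1/\theta).
\]
For large $K$ we have $h_{i,s}\le1$ and $T'(1-1/\theta)\ge\frac15\ln K$. By Lemma~\ref{lem:hard}, some outcome has
\[
\gamma\ge\frac{\ln K}{10e^4}\prod_iG_{k(i)}^{1/N}.
\]
By \eqref{eq:range}, $0\le\eta_i\le G_{k(i)}$, and so $\Lambda_i\le\ln K+G_{k(i)}\le2G_{k(i)}$. Thus $\gamma\ge\frac{\ln K}{20e^4}\,\M_0(\Lambda)$.
\end{proof}

\section{Discussion}

\noindent\textbf{Combining the two algorithms.}
Fix $\delta\in(0,1)$. Run Hazard Greedy, tuned for perfect predictions, on a $1-\delta$ fraction of every item, and run Pooled Greedy on the rest. With perfect predictions the ratio is at most $(1+o(1))\frac{\ln K}{e(1-\delta)}$. With arbitrary predictions, the bound of Theorem~\ref{thm:main} holds up to a factor $1/\delta$.

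\medskip\noindent\textbf{What remains open.}
The constants $C_p$ are large, and we have not optimized them. With perfect predictions, our upper and lower bounds differ by an additive $O(\log\log K)$. When $\frac1N\sum_iL_i=\Omega(K)$, we determine the optimal ratio only up to a constant factor. Finally, Hazard Greedy needs an upper bound on $K$. Using $N$ gives $(\frac1e+o(1))\ln N$ under perfect predictions with no knowledge of the horizon. We do not know whether $(\frac1e+o(1))\ln T$ is attainable when $T$ is unknown and much smaller than $N$.

\begin{thebibliography}{99}
\bibitem{ABJ} Y.~Azar, N.~Buchbinder and K.~Jain. How to allocate goods in an online market? \emph{ESA}, 2010.
\bibitem{BDK} S.~Banerjee, R.~N.~Deo-Campo Vuong and R.~Kleinberg. Water-filling is universally minimax optimal. arXiv:2603.26893, 2026.
\bibitem{BGGJ} S.~Banerjee, V.~Gkatzelis, A.~Gorokh and B.~Jin. Online Nash social welfare maximization with predictions. \emph{SODA}, 2022. arXiv:2008.03564.
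\bibitem{BGHJMS} S.~Banerjee, V.~Gkatzelis, S.~Hossain, B.~Jin, E.~Micha and N.~Shah. Proportionally fair online allocation of public goods with predictions. \emph{IJCAI}, 2023. arXiv:2209.15305.
\bibitem{BKM} S.~Barman, A.~Khan and A.~Maiti. Universal and tight online algorithms for generalized-mean welfare. \emph{AAAI}, 2022. arXiv:2109.00874.
\bibitem{DJ} N.~R.~Devanur and K.~Jain. Online matching with concave returns. \emph{STOC}, 2012.
\bibitem{HLSW25} Z.~Huang, C.~S.~Lee, X.~Shu and Z.~Wang. The long arm of Nashian allocation in online $p$-mean welfare maximization. \emph{ICALP}, 2025. arXiv:2504.13430.
\bibitem{HLSW23} Z.~Huang, M.~Li, X.~Shu and T.~Wei. Online Nash welfare maximization without predictions. \emph{WINE}, 2023. arXiv:2211.03077.
\bibitem{KVV} R.~M.~Karp, U.~V.~Vazirani and V.~V.~Vazirani. An optimal algorithm for on-line bipartite matching. \emph{STOC}, 1990.
\bibitem{Patton} K.~Patton. Online allocation with concave, diminishing-returns objectives. arXiv:2510.11266, 2025.
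\end{thebibliography}

\end{document}
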